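\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restatemain}{Theorem~\ref{main}}
\newtheorem*{restatelqc}{Theorem~\ref{lqc}}
\newtheorem*{restatefill}{Theorem~\ref{filling}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\immerses}{\looparrowright}

\begin{document}

\title{Linear fillings and one-relator groups with negative immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Linton's theorem that one-relator groups with negative immersions are hyperbolic and virtually special, and that all their one-relator hierarchies are quasi-convex. The main tool is a linear bound on the number of two-cells needed to fill a finite subgraph of a cover of the one-relator complex. This bound gives hyperbolicity and the quasi-convexity of every finitely generated subgroup directly, with no hierarchy and no combination theorem. Virtual specialness then follows by applying Wise's theorem to the classical Magnus splittings.
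\end{abstract}

\maketitle

\section{Introduction}

A finite two-complex $X$ has \emph{negative immersions}, in the sense of Louder and Wilton \cite{LW22}, if every finite connected complex that immerses in $X$ either has negative Euler characteristic or Nielsen reduces to a graph. In the second case, the complex is in particular homotopy equivalent to a graph. For the presentation complex of a one-relator group $F/\normal{w}$, the following are equivalent \cite[Theorems 1.3 \& 1.5]{LW22}:
\begin{enumerate}
\item $X$ has negative immersions.
\item $w$ belongs to a basis of each subgroup of $F$ of rank at most two that contains it.
\item All two-generator subgroups of $F/\normal{w}$ are free.
\end{enumerate}
Louder and Wilton conjectured that these groups are hyperbolic \cite[Conjecture 1.9]{LW22}. Linton confirmed this in the following strong form \cite[Theorem 7.2]{Lin25a}, and our purpose is to give a simpler proof of it.

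\begin{restatemain}
If $X$ is a finite one-relator complex with negative immersions, then $\pi_1(X)$ is hyperbolic and virtually special, and every one-relator hierarchy of $X$ is quasi-convex.
\end{restatemain}

Linton's proof climbs a hierarchy of HNN-extensions. At each step he shows that the splitting is acylindrical, using Collins' theorems on intersections of Magnus subgroups \cite{Col04,Col08}, inertia in free groups, a finiteness theorem for subgroups \cite[Theorem B]{LW24} and an analysis of cyclic stabilisers. He then applies the combination theorem \cite{BF92,Kap01}, and constructs quasi-geodesic normal forms to show that Magnus subgroups remain quasi-convex. The theorem can now also be deduced from much more general preprints on Gersten's conjecture and virtual specialness \cite{OAI26a,OAI26b,KM26a}. The proofs of hyperbolicity there again climb a hierarchy, and they require new combination theorems.

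We use none of these ingredients. Instead we prove the following statement first, and by elementary means.

\begin{restatelqc}
If $X$ is a finite one-relator complex with negative immersions, then $\pi_1(X)$ is hyperbolic and all of its finitely generated subgroups are quasi-convex.
\end{restatelqc}

This statement is also due to Linton, who obtained it later from a study of mapping tori of free groups \cite[Theorem 1.4]{Lin25b}. Once it is known, any hierarchy with finitely generated edge groups is quasi-convex and there is nothing to check at the individual steps.

Starting from condition (2), our proof of Theorem \ref{lqc} quotes only Stallings folds, the Kurosh subgroup theorem and van Kampen's lemma. Theorem \ref{main} needs in addition the Freiheitssatz and, as in \cite{Lin25a}, Wise's theorem on quasi-convex hierarchies. Linton's general criterion for a one-relator hierarchy to be quasi-convex \cite[Theorem 7.1]{Lin25a} is neither used nor reproved.

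\subsection{Linear fillings}

Let $X_K$ be the cover of $X$ associated with a finitely generated subgroup $K$, and let $R\subset X_K$ be a finite connected subgraph that carries generators for $K$. Let $Z\supset R$ be any finite subgraph of $X_K$. A \emph{filling} of $Z$ is a finite connected complex $Y\supset Z$, mapping to $X_K$, whose fundamental group is generated by loops in $R$. The heart of the article is the following bound, in which $|Z|$ is the number of cells of $Z$.

\begin{restatefill}
Let $X$ be a finite one-relator complex with negative immersions. There is a constant $C = C(X)$ such that, for all $K$, $R$ and $Z$ as above, $Z$ has a filling with at most $C|Z|$ two-cells.
\end{restatefill}

Here is the idea. In an extremal filling, free faces and cut vertices of Whitehead graphs occur only along $Z$. If the number of two-cells were much larger than $|Z|$, then these defects would be negligible, and so would the first Betti number. By reassembling neighbourhoods of vertices we could then build a branched complex with no defects at all and with non-negative total curvature. Negative immersions forbid this.

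To pass to geometry, we observe that a loop which runs geodesically through a ball of radius $\rho$ and otherwise avoids it can only be filled using on the order of $\rho^2$ distinct two-cells. Comparing the quadratic bound with the linear one gives hyperbolicity when $K$ is trivial, and the quasi-convexity of $K$ in general.

\subsection{Relation to earlier work}

The closest precedent is Louder and Wilton's proof of uniform negative immersions \cite{LW24}. Unfolding, the linear system of vertex types and the substance of Proposition \ref{negative} all come from there. Kharlampovich and Miasnikov use the same circle of ideas, including the Kurosh argument in Proposition \ref{negative}, to control segment stabilisers in Magnus splittings \cite{KM26a,KM26b}. Our contribution is to let the linear system include defective vertices, to charge these to an arbitrary subgraph $Z$, and to read the geometry of the group off the resulting bound.

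The lemmas of Section \ref{sec:graphs} are known. We prove them, in the short forms that we need, so that the whole argument is on view. The quadratic bound is a variant of the classical proof that a linear isoperimetric inequality implies hyperbolicity \cite[III.H.2.9]{BH99}. Kielak and Kropholler showed that it suffices there to count the cells in the support of a two-chain \cite[Proposition 4.1]{KK21}. Under additional local hypotheses, Euler characteristic estimates have been used to prove local quasi-convexity by Wise \cite{Wis04} and hyperbolicity by Ta Shma \cite[Section 5.3]{TS26}.

\subsection{Outline of the article}

Section \ref{sec:graphs} fixes notation and proves a pushout inequality and a form of Whitehead's lemma. In Section \ref{sec:gluings} we combine them to obtain a linear inequality for complexes glued together from copies of the relator. Theorem \ref{filling} is proved in Section \ref{sec:fillings} and Theorem \ref{lqc} in Section \ref{sec:geometry}. Section \ref{sec:main} completes the proof of Theorem \ref{main}.

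\section{Graphs and one-relator complexes}
\label{sec:graphs}

Graphs are oriented, with origin and target maps $o, t\colon E(\Gamma)\to V(\Gamma)$. A \emph{cell} of a graph is a vertex or an edge. Maps of graphs send vertices to vertices and edges to edges and commute with $o$ and $t$. Locally injective maps are \emph{immersions}. A \emph{cycle} is a finite connected graph in which every vertex has degree two. A \emph{fold} identifies two edges with a common origin or a common target. We use the following standard facts \cite{Sta83}.
\begin{enumerate}
\item[(S1)] A map $\Lambda\to\Gamma$ from a finite graph factors as a sequence of folds $\Lambda\to\bar\Lambda$ followed by an immersion. Any lift of $\Lambda\to\Gamma$ through an immersion factors through $\bar\Lambda$. Folds are $\pi_1$-surjective. A fold is a homotopy equivalence if the remaining endpoints of the two edges are distinct, and otherwise it raises $\chi$ by one.
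\item[(S2)] An immersion of connected graphs is $\pi_1$-injective, and it is an embedding if it is also $\pi_1$-surjective. Two lifts through an immersion of a map with connected domain are equal if they agree at a vertex.
\item[(S3)] Let $\Delta\immerses Q$ and $S\immerses Q$ be immersions of connected graphs representing subgroups $H$ and $J$ of $\pi_1(Q)$. Distinct components of $\Delta\times_Q S$ correspond to distinct double cosets $HgJ$, and represent the subgroups $H\cap gJg^{-1}$ up to conjugacy in $H$.
\end{enumerate}

A \emph{one-relator complex} $X = (\Gamma,\lambda)$ is a connected graph $\Gamma$ with a two-cell attached along an immersion $\lambda\colon S\immerses\Gamma$ of a cycle. All our one-relator complexes are finite. We write $w\in F = \pi_1(\Gamma)$ for the element represented by $\lambda$. An element of a free group is \emph{primitive} if it belongs to a basis. We only use negative immersions through the following consequence:
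\begin{equation}
\tag{$*$}\label{star}
\text{$w$ is primitive in every subgroup $L\leq F$ of rank at most two that contains it.}
\end{equation}
This is the easy direction of \cite[Theorem 1.3]{LW22}. Indeed, $\lambda$ lifts to a finite graph that immerses in $\Gamma$ and represents $L$. Attaching a two-cell along the lift gives a complex with $\chi\geq 0$ that immerses in $X$. So $L/\normal{w}$ is free, and $w$ is primitive in $L$ by a theorem of Whitehead \cite[Proposition II.5.10]{LS01}.

Until the end of Section \ref{sec:geometry}, we fix $X = (\Gamma,\lambda)$ satisfying \eqref{star}. In particular, $w$ is not a proper power. We subdivide so that no edge of $\Gamma$ is a loop; the same is then true of every graph that maps to $\Gamma$. We put $\ell = |E(S)| = |V(S)|$.

\subsection{Stackings and pushouts}

A \emph{stacking} of $\lambda$ is a total order on $\lambda^{-1}(x)$ for each cell $x$ of $\Gamma$, such that $o(s)<o(s')$ and $t(s)<t(s')$ whenever $s<s'$ are edges. Reversing all the orders gives another stacking. The next lemma and its proof come from \cite{LW17}.

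\begin{lemma}
\label{stacking}
An immersion of a cycle $\lambda\colon S\immerses\Gamma$ that does not represent a proper power has a stacking.
\end{lemma}

\begin{proof}
Replace $\Gamma$ with $\lambda(S)$ and induct on $|V(S)| - |V(\Gamma)|$. If $\Gamma$ is a cycle, then $\lambda$ is an isomorphism and there is nothing to prove. Otherwise $\pi_1(\Gamma)$ has rank at least two, so $\lambda$ has a lift $\lambda'$ to some connected infinite cyclic cover. Let $T$ generate the deck group. The surjective immersion $\lambda'(S)\to\Gamma$ is not $\pi_1$-surjective, so it is not injective on vertices. By induction, $\lambda'$ has a stacking. If $\lambda(s) = \lambda(s')$, then $\lambda'(s') = T^k\lambda'(s)$ for a unique $k\in\Z$. Declare that $s<s'$ if $k>0$, or if $k = 0$ and $s<s'$ in the stacking of $\lambda'$.
\end{proof}

The following inequality is a case of the dependence theorem of Louder and Wilton \cite{LW22}. We follow their strategy, but count components instead of computing homology, and use a leaf block for their up-down lemma. See \cite[Appendix B]{Sho26} for another proof and a generalisation.

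\begin{lemma}
\label{pushout}
Let $\Delta\immerses\Gamma$ be an immersion of a finite graph. Let $P$ be a non-empty union of cycle components of $\Delta\times_{\Gamma}S$, and let $N$ be the degree of the covering $P\to S$. Suppose that each edge of $\Delta$ is the image of at least two edges of $P$. Then the pushout $Q$ of $\Delta\leftarrow P\to S$ satisfies
\[
N + \chi(\Delta)\leq 1 + \chi(Q).
\]
\end{lemma}

\begin{proof}
Let $W$ be the simple bipartite graph whose nodes are the cells of $\Delta$ and of $S$, with $d$ adjacent to $s$ when $(d,s)$ is a cell of $P$. The components of $W$ are the cells of $Q$, and each cell of $S$ has exactly $N$ neighbours. Fix a stacking. For a cell $s$ of $S$, let $W_s\subset W$ be the subgraph spanned by the cells of $\Delta$ over $\lambda(s)$ and the cells $s'<s$ of $S$. Let $c(s)$ be the number of components of $W_s$ that contain a neighbour of $s$.

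Build $W$ by starting with the cells of $\Delta$ and adding the cells of each fibre of $\lambda$ in increasing order. Adding $s$ lowers the number of components by $c(s)-1$. As $\chi(S) = 0$, we obtain
\[
\chi(Q) - \chi(\Delta) = \sum_{s\in E(S)}c(s) - \sum_{v\in V(S)}c(v).
\]
If $v = o(s)$, then $o$ maps $W_s$ into $W_v$ and maps the neighbours of $s$ onto those of $v$. So $c(v)\leq c(s)$, and likewise if $v = t(s)$. The right hand side is therefore half of the total variation of $c$ along the cyclic sequence of vertices and edges of $S$. Hence it is at least $\max c - \min c$. We have $c(s) = N$ when $s$ is lowest in its fibre, so it remains to choose the stacking so that $c$ takes the value one.

We may assume that $N\geq 2$. Take a component of $W$ that lies over an edge of $\Gamma$, and a leaf block $B$ of it, that is, a block containing at most one cut vertex of $W$. All nodes of the component have degree at least two, so $B$ is not a single edge. Thus $B$ is two-connected and contains at least two cells of $S$. The highest or the lowest of these, say $s$, is not a cut vertex of $W$. After reversing the stacking if necessary, $s$ is the highest. Then $B - s$ is connected, lies in $W_s$ and contains every neighbour of $s$. So $c(s) = 1$.
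\end{proof}

\subsection{Whitehead graphs}

Let $P$ be a finite disjoint union of cycles and $P\immerses\Theta$ an immersion, where $\Theta$ maps to $\Gamma$. The \emph{Whitehead graph} at $v\in V(\Theta)$ has a vertex for each edge of $\Theta$ at $v$. For each vertex $p$ of $P$ over $v$, it has an edge joining the images of the two edges at $p$; these images are distinct. We call $v$ \emph{regular} if its Whitehead graph is connected, has no cut vertex and has no vertex of degree less than two. Otherwise $v$ is \emph{singular}.

For an equivalence relation $\sim$ on $E(P)$, let $P/{\sim}$ be the graph obtained by identifying equivalent edges, and identifying vertices only when this forces it. Suppose that $\sim$ is the relation of having the same image in $\Theta$. Then $P/{\sim}\to\Theta$ is injective on edges, and the Whitehead graphs of $P/{\sim}$ at the vertices over $v$ are the components, other than isolated vertices, of the Whitehead graph at $v$.

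The next lemma is a form of Whitehead's cut vertex lemma \cite{Whi36}. The proof by inspecting a last fold follows Heusener and Weidmann \cite{HW19}.

\begin{lemma}
\label{whitehead}
Let $P\immerses\Lambda = P/{\sim}$ be an immersion, where $\Lambda$ is connected and maps to $\Gamma$. If all vertices of $\Lambda$ are regular, then the cycles of $P$ do not represent conjugates of distinct elements of a basis of $\pi_1(\Lambda)$.
\end{lemma}

\begin{proof}
Suppose that they do. Join each cycle of $P$ by a path to a new base vertex, and add a subdivided loop for each remaining basis element. This extends $P\to\Lambda$ to a map $\Theta_0\to\Lambda$ that is an isomorphism on $\pi_1$. By (S1) and (S2), it factors as a sequence of folds $\Theta_i\to\Theta_{i+1}$, each a homotopy equivalence, followed by an embedding.

Regularity implies that $\sim$ is non-trivial. So there is a last fold $\Theta_i\to\Theta_{i+1}$ that identifies two edges $e_1,e_2$ in the image of $P$. Two edges of $P$ then have the same image in $\Theta_{i+1}$ precisely when they are equivalent. This fold identifies distinct endpoints $y_1,y_2$ of $e_1,e_2$ to a vertex $y$. The Whitehead graph at $y$ is obtained from those at $y_1$ and $y_2$ by identifying the non-isolated vertices $e_1$ and $e_2$. One of its components therefore has a cut vertex. But this component is a Whitehead graph of $\Lambda$, a contradiction.
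\end{proof}

\section{Gluings of the relator}
\label{sec:gluings}

\begin{definition}
A \emph{gluing} $(\Delta,P,\sim)$ consists of the following:
\begin{enumerate}
\item An immersion $\Delta\immerses\Gamma$ of a finite graph, not necessarily connected.
\item A non-empty union $P$ of cycle components of $\Delta\times_{\Gamma}S$ that maps onto $\Delta$.
\item An equivalence relation $\sim$ on $E(P)$ such that equivalent edges have the same image in $\Delta$.
\end{enumerate}
We write $\Lambda = P/{\sim}$, so that there are maps $P\immerses\Lambda\to\Delta\immerses\Gamma$. We denote by $N$ the degree of $P\to S$, by $m$ the number of singular vertices of $\Lambda$, and by $\tau = N + \chi(\Lambda)$ the \emph{total curvature}.
\end{definition}

Gluings encode the face-essential maps of \cite{LW24}. The next proposition is the only place in Sections \ref{sec:gluings}--\ref{sec:geometry} where \eqref{star} is used directly.

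\begin{proposition}
\label{negative}
A gluing with $m = 0$ has $\tau<0$.
\end{proposition}

\begin{proof}
Suppose that $m = 0$ and $\tau\geq 0$. As $\tau$ is additive over the components of $\Lambda$, we may assume that $\Lambda$ is connected. We may also replace $\Delta$ with the graph obtained by folding $\Lambda\to\Gamma$, since by (S1) the map $P\to\Delta\times_{\Gamma}S$ remains injective. By regularity, each edge of $\Lambda$, and so each edge of $\Delta$, is the image of at least two edges of $P$. Lemma \ref{pushout} gives
\[
0\leq N + \chi(\Lambda)\leq N + \chi(\Delta)\leq 1 + \chi(Q).
\]
The map $\lambda$ factors through $S\to Q$, which is thus an immersion. It is surjective because $P\to\Delta$ is. It is not injective, because two edges of $P$ with the same image in $\Delta$ have distinct images in $S$. As $w$ is not a proper power, $Q$ is not a cycle, and so $\chi(Q)\leq -1$. Equality therefore holds throughout. In particular, $\pi_1(Q)$ has rank two and $\Lambda\to\Delta$ is a homotopy equivalence.

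Fold $Q\to\Gamma$ to an immersion $\bar Q\immerses\Gamma$. Then $\pi_1(\bar Q)$ is a subgroup of $F$ of rank at most two containing $w$, so $\langle w\rangle$ is a free factor of it by \eqref{star}. The maps $\Delta\to\bar Q$ and $S\to\bar Q$ are immersions, and $P$ is a union of components of $\Delta\times_{\bar Q}S$. Put $H = \pi_1(\Delta)$. By (S3), the cycles of $P$ represent the subgroups $H\cap g\langle w\rangle g^{-1}$ for some distinct double cosets $Hg\langle w\rangle$. By the Kurosh subgroup theorem, suitable $H$-conjugates of these subgroups are distinct factors in one free product decomposition of $H$. As $H = \pi_1(\Lambda)$, this contradicts Lemma \ref{whitehead}.
\end{proof}

\begin{theorem}
\label{linear}
There is a constant $\epsilon>0$ such that every gluing satisfies
\[
\epsilon N\leq\max\{m,-\tau\}.
\]
\end{theorem}

\begin{proof}
In a gluing, \emph{label} each edge $e$ of $\Delta$ with the non-empty set $\{s\in E(S)\mid (e,s)\in P\}$, together with the partition of this set induced by $\sim$. The label determines the image of $e$ in $\Gamma$, so distinct edges with the same origin, or the same target, have distinct labels. The \emph{type} of a vertex $v$ of $\Delta$ is the pair consisting of its set of outgoing labels and its set of incoming labels. Let $\mathcal{T}$ be the finite set of types that occur in gluings. To each gluing assign the vector $x\in\R^{\mathcal{T}}$ that counts the vertices of $\Delta$ of each type.

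The type of $v$ determines the vertices of $P$ over $v$, the edges at those vertices and the relation $\sim$ on those edges. So it determines the vertices of $\Lambda$ over $v$ and their Whitehead graphs. Since
\[
N = \frac{|V(P)|}{\ell}\qquad\text{and}\qquad\chi(\Lambda) = \sum_{u\in V(\Lambda)}\left(1 - \frac{\deg(u)}{2}\right),
\]
the quantities $N$, $m$ and $\tau$ are linear functions of $x$ with rational coefficients. The coefficients of $N$ are positive. Moreover $x$ is \emph{balanced}: each label occurs as often outgoing as incoming. This is a finite system of linear equations with integer coefficients.

Conversely, every non-zero balanced vector $x$ of non-negative integers comes from a gluing. Take $x_{\theta}$ vertices of each type $\theta$ and, for each label, pair its outgoing occurrences with its incoming ones in any way. This gives a labelled graph $\Delta$ that immerses in $\Gamma$. Let $P\subset\Delta\times_{\Gamma}S$ consist of the edges $(e,s)$ with $s$ in the label of $e$, together with their endpoints, and let the partitions define $\sim$. Every vertex of $P$ has degree two, because each type occurs in some gluing. So $P$ is a union of cycle components, as required.

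The set
\[
\Pi = \{x\in\R_{\geq 0}^{\mathcal{T}}\mid x\text{ is balanced and }N(x) = 1\}
\]
is a compact rational polytope. So is its subset defined by $m\leq 0$ and $\tau\geq 0$. If this subset were non-empty, it would contain a rational point. Clearing denominators would then give a gluing with $m = 0$ and $\tau\geq 0$, contrary to Proposition \ref{negative}. Thus $\max\{m,-\tau\}$ is positive on $\Pi$, and we take $\epsilon$ to be its minimum there.
\end{proof}

\section{Linear fillings}
\label{sec:fillings}

Let $K\leq\pi_1(X)$ be finitely generated and let $X_K\to X$ be the associated cover. Let $R\subset X_K^{(1)}$ be a finite connected subgraph such that $\pi_1(R)\to\pi_1(X_K)$ is surjective. Let $Z\subset X_K^{(1)}$ be a finite subgraph containing $R$, and let $|Z|$ denote its number of cells. We do not assume that $Z$ is connected.

\begin{definition}
A \emph{filling} of $Z$ is a finite connected two-complex $Y$ containing $Z$, with a map of graphs $Y^{(1)}\to X_K^{(1)}$ extending the inclusion of $Z$, such that the following hold:
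\begin{enumerate}
\item Each two-cell of $Y$ is attached along a lift $S\to Y^{(1)}$ of $\lambda$.
\item $\pi_1(R)\to\pi_1(Y)$ is surjective.
\end{enumerate}
\end{definition}

The map extends to a combinatorial map $Y\to X_K$. Fillings always exist. Enlarge $Z$ to a finite connected subgraph $Z'$. Each element of a basis of $\pi_1(Z')$ is homotopic in $X_K$ to a loop in $R$, and we attach to $Z'$ a van Kampen diagram for each of these homotopies.

\begin{theorem}
\label{filling}
There is a constant $C = C(X)$ such that, for all $K$, $R$ and $Z$ as above, $Z$ has a filling with at most $C|Z|$ two-cells.
\end{theorem}

\begin{proof}
Let $N$ be the least number of two-cells in a filling of $Z$. We may assume that $N\geq 1$. Among fillings with $N$ two-cells, choose $Y$ so that as many edges as possible lie on two-cells; there are at most $\ell N$ such edges. Let $P\immerses Y^{(1)}$ be the disjoint union of the $N$ attaching maps. Let $\sim$ be the relation on $E(P)$ of having the same image in $Y$, and put $\Lambda = P/{\sim}$.

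\smallskip
\emph{Step 1: $Y$ determines a gluing.} Fold $Y^{(1)}\to X_K^{(1)}$ to an immersion and attach the two-cells along the induced maps. The result is again a filling, since folds are $\pi_1$-surjective and $Z$ embeds in $X_K$. Let $\Delta$ be the image of $P$ in it. If $P\to\Delta\times_{\Gamma}S$ were not injective, then two of the attaching maps $S\to\Delta$ would agree at a vertex, and so would coincide by (S2). We could then delete a two-cell, contradicting the choice of $N$. Thus $(\Delta,P,\sim)$ is a gluing of degree $N$.

\smallskip
\emph{Step 2: $-\tau\leq|Z|$.} Let $Y^{\circ}$ be the complex obtained by attaching the $N$ two-cells to $\Lambda$, so that $\tau = \chi(Y^{\circ})$. The map $Y^{\circ}\to Y$ is injective on edges and bijective on two-cells. It is therefore injective on first homology, and
\[
-\tau\leq b_1(Y^{\circ})\leq b_1(Y)\leq b_1(R)\leq|Z|.
\]

\smallskip
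\emph{Step 3: $m\leq\ell|Z|$.} By Step 1, at most $\ell$ vertices of $P$ lie over any given vertex of $Y$. So it is enough to show that every singular vertex of $\Lambda$ maps into $Z$. Suppose that a singular vertex $v$ maps to $y\notin Z$. No edge at $y$ belongs to $Z$. The Whitehead graph at $v$ is connected and contains an edge, so it has a vertex $e$ that either has degree one or is a cut vertex. We regard $e$ as an edge of $Y$ at $y$.

In the first case, $e$ is traversed exactly once by $P$. Collapsing a two-cell through $e$ gives a filling with fewer two-cells, a contradiction.

In the second case, the Whitehead graph at $y$ is the union of two subgraphs $W_1,W_2$ that meet only in $e$ and that each contain an edge at $e$. We unfold $e$ as follows. Replace $y$ with two vertices $y_1,y_2$, and replace $e$ with two edges $e_1,e_2$ joining its other endpoint to $y_1,y_2$ respectively. Attach every other edge at $y$ to $y_i$ if it is a vertex of $W_i$. The attaching maps lift, with a vertex of $P$ over $y$ going to $y_i$ if it is an edge of $W_i$. The resulting complex $Y'$ contains $Z$. The map $Y'\to Y$ folds $e_1$ with $e_2$, and is an isomorphism on $\pi_1$ because $y_1\neq y_2$. So $Y'$ is a filling with $N$ two-cells. Both $e_1$ and $e_2$ lie on two-cells, which contradicts the choice of $Y$.

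\smallskip
Theorem \ref{linear} now gives $\epsilon N\leq\ell|Z|$, so we may take $C = \ell/\epsilon$.
\end{proof}

Allowing $Z$ to be disconnected shows that short essential loops stay close to $R$.

\begin{corollary}
\label{loops}
There is a constant $C_R\geq 1$ such that every vertex of an essential closed edge path of length $n$ in $X_K$ lies within distance $C_Rn$ of $R$ in $X_K^{(1)}$.
\end{corollary}

\begin{proof}
Let $\beta$ be such a path and let $Z = R\cup\beta$, so that $|Z|\leq|R| + 2n$. Let $Y$ be a filling given by Theorem \ref{filling}, and let $Y_1\subset Y$ be the union of $Z$ and the closed two-cells. Then $\pi_1(Y)$ is the free product of a free group and the fundamental groups of the components of $Y_1$. The component containing $R$ carries all of $\pi_1(Y)$, so the others are simply connected. As $\beta$ is essential in $Y$, it lies in the same component as $R$. This component has at most $(1+\ell C)|Z|$ edges, so $C_R = (1+\ell C)(|R|+2)$ will do.
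\end{proof}

\section{Hyperbolicity and quasi-convex subgroups}
\label{sec:geometry}

Let $\tilde X$ be the universal cover of $X$ and let $d$ be the path metric on $\tilde X^{(1)}$. In this section, paths are edge paths and chains have coefficients in $\Z/2\Z$. We identify a two-chain with a finite set of two-cells.

\subsection{A quadratic lower bound}

\begin{lemma}
\label{quadratic}
Let $A\subset\tilde X^{(1)}$ be a subgraph and $\gamma$ a geodesic with endpoints in $A$. Let $p$ be a vertex of $\gamma$ that maximises $D = d(p,A)$. Then there is a path $\sigma$ of length at most $6D$, with endpoints in $A$, that has the following property. If $\alpha$ is a path in $A$ with the same endpoints as $\sigma$ and $c$ is a two-chain with $\partial c = \sigma + \alpha$, then for each integer $0\leq\rho\leq D$, at least $\rho^2/\ell^2$ cells of $c$ have a vertex within distance $\rho$ of $p$.
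\end{lemma}

\begin{proof}
Follow $\gamma$ from $p$ for a distance $2D$ in each direction, stopping early if an endpoint is reached. Join each end of this segment to $A$ by a shortest path, and let $\sigma$ be the concatenation. The segment extends at least $D$ on each side of $p$. The two joining paths, like $A$ itself, stay at distance at least $D$ from $p$.

For $1\leq r\leq\rho$, let $E_r$ be the set of edges whose endpoints are at distances $r-1$ and $r$ from $p$. Every closed path crosses $E_r$ an even number of times, and $\partial c$ contains exactly two edges of $E_r$, namely those on $\gamma$. Form a graph whose nodes are the cells of $c$ and the edges in $E_r$, joining a cell to an edge once for each time that its boundary traverses that edge. The two edges on $\gamma$ are the only nodes of odd degree, so they lie in the same component. The boundaries of the cells in that component form a connected subgraph of $\tilde X^{(1)}$ containing two vertices at distance $2r$. Hence at least $2r/\ell$ cells of $c$ contain an edge of $E_r$. Each cell does so for at most $\ell$ values of $r$, and $\sum_{r=1}^{\rho}2r/\ell^2\geq\rho^2/\ell^2$.
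\end{proof}

\subsection{Slim triangles}

\begin{proposition}
\label{hyperbolic}
The graph $\tilde X^{(1)}$ is hyperbolic.
\end{proposition}

\begin{proof}
Call a path \emph{efficient} if the length of each subpath is at most three times the distance between its endpoints. Let $A$ be an efficient path and $\gamma$ a geodesic with the same endpoints. Take $D$ and $\sigma$ from Lemma \ref{quadratic}, and suppose that $D\geq 1$. The subpath $\alpha$ of $A$ between the endpoints of $\sigma$ has length at most $18D$, so $Z = \sigma\cup\alpha$ has at most $48D$ cells. Apply Theorem \ref{filling} with $K$ trivial and $R$ a vertex of $Z$. The filling is simply connected, so $\sigma+\alpha$ bounds a two-chain in it. The image of this chain in $\tilde X$ has at most $48CD$ cells. Lemma \ref{quadratic} with $\rho = D$ gives $D\leq D_0 = 48C\ell^2$.

Assign to each vertex of $\gamma$ a nearest vertex of $A$. Consecutive choices are joined by subpaths of $A$ of length at most $3(2D_0+1)$, and these subpaths cover $A$. So $A$ lies within distance $\delta = 7D_0+3$ of $\gamma$.

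We finish with a standard argument. Consider a geodesic triangle whose corners $x,y,z$ are vertices, and let $q$ be a vertex of $[x,y]$ nearest to $z$. For vertices $u\in[z,q]$ and $v\in[x,y]$ we have $d(u,q)\leq d(u,v)$, and hence $d(q,v)\leq 2d(u,v)$. So following $[z,q]$ by either of the segments $[q,x]$ and $[q,y]$ of $[x,y]$ gives an efficient path. Thus $[x,y]$ lies within distance $\delta$ of $[z,x]\cup[z,y]$.
\end{proof}

\subsection{Finitely generated subgroups}

\begin{theorem}
\label{lqc}
If $X$ is a finite one-relator complex with negative immersions, or just one satisfying \eqref{star}, then $\pi_1(X)$ is hyperbolic and all of its finitely generated subgroups are quasi-convex.
\end{theorem}

\begin{proof}
Hyperbolicity is Proposition \ref{hyperbolic}. Let $K$ be a finitely generated subgroup, choose $R\subset X_K$ as in Section \ref{sec:fillings}, and let $A\subset\tilde X$ be the preimage of $R$. As $K$ acts cocompactly on $A$, it suffices to show that $A$ is quasi-convex. Let $\gamma$ be a geodesic with endpoints in $A$, and take $p$, $D$ and $\sigma$ from Lemma \ref{quadratic}. We must bound $D$ independently of $\gamma$.

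Let $\bar\sigma$ be the image of $\sigma$ in $X_K$, and let $Y$ be the filling of $Z = R\cup\bar\sigma$ given by Theorem \ref{filling}. Since $\pi_1(R)\to\pi_1(Y)$ is surjective, $\bar\sigma$ is path homotopic in $Y$ to a path in $R$. Map this homotopy to $X_K$ and lift it to $\tilde X$. We obtain a path $\alpha$ in $A$ and a two-chain $c$ with $\partial c = \sigma+\alpha$, all of whose cells lie over the image of $Y$. So the cells of $c$ lie in at most $C(|R|+12D)$ orbits under $K$.

We may assume that $D>C_R\ell$. Let $\rho$ be the integer such that
\[
C_R(2\rho+\ell)<D\leq C_R(2\rho+2+\ell).
\]
Then $0\leq\rho\leq D$. Distinct two-cells that have a vertex within distance $\rho$ of $p$ lie in distinct $K$-orbits. For otherwise $d(p,kp)\leq 2\rho+\ell$ for some non-trivial $k\in K$, and Corollary \ref{loops}, applied to the image of a geodesic from $p$ to $kp$, would give $D\leq C_R(2\rho+\ell)$. Lemma \ref{quadratic} therefore yields
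\[
\rho^2/\ell^2\leq C(|R|+12D)\leq C\bigl(|R|+12C_R(2\rho+2+\ell)\bigr).
\]
This bounds $\rho$, and hence $D$, in terms of $X$ and $R$.
\end{proof}

\section{Main results and further questions}
\label{sec:main}

The groups with a \emph{quasi-convex hierarchy} form the smallest class that contains the trivial group and has the following property. If $G$ is an amalgam or HNN-extension of groups in the class, over a finitely generated subgroup that is quasi-isometrically embedded in $G$, then $G$ is in the class. Wise proved that a hyperbolic group with a quasi-convex hierarchy is virtually special \cite[Theorem 13.3]{Wis21}.

The splittings we need are those of Magnus and Moldavanskii \cite{Mag30,Mol67}. That they shorten the relator without any enlargement of the group is due to Masters \cite{Mas06}; see also \cite[Section 4]{Lin25a}. We include a proof. It uses the Freiheitssatz \cite{Mag30}: a set of basis elements that omits some letter of a cyclically reduced relator freely generates a subgroup of the one-relator group.

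\begin{lemma}
\label{splitting}
Let $F$ be a free group with a finite basis, and let $w$ be a cyclically reduced word involving at least two basis elements. There are a finitely generated subgroup $L\leq F$ and a conjugate $w'\in L$ of $w$ such that the following hold:
\begin{enumerate}
\item $F/\normal{w}$ is an HNN-extension of $L/\normal{w'}$ over a finitely generated subgroup.
\item In some basis of $L$, the cyclic reduction of $w'$ is shorter than $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $w$ involves two basis elements, there is an epimorphism $\phi\colon F\to\Z$ with $\phi(w) = 0$ and with $\phi(a)\neq 0$ for some letter $a$ of $w$. By the Euclidean algorithm, $F$ has a basis $z,y_1,\ldots,y_n$ with $\phi(z) = 1$ and $\phi(y_i) = 0$. The elements $y_{i,j} = z^jy_iz^{-j}$ form a basis of $\ker(\phi)$. Let $w'$ be a cyclic reduction of $w$ in this basis. Let $p_i$ and $q_i$ be the least and greatest $j$ such that $y_{i,j}$ occurs in $w'$, or zero if there is no such $j$. Put
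\[
L = \langle y_{i,j}\mid 1\leq i\leq n,\ p_i\leq j\leq q_i\rangle.
\]
The generators of $L$ with $j<q_i$ omit a letter of $w'$, and so do those with $j>p_i$. By the Freiheitssatz, the relations $zy_{i,j}z^{-1} = y_{i,j+1}$ for $p_i\leq j<q_i$ define an HNN-extension of $L/\normal{w'}$. Eliminating the redundant generators gives $F/\normal{w}$, which proves (1).

Now take the rose on the original basis of $F$, and its cover associated with $L$. The $L$-conjugacy class of $w'$ is represented there by a closed lift of $w$. This lift traverses an edge labelled $a$, which is not a loop because $L\leq\ker(\phi)$. A spanning tree containing this edge gives a basis of $L$ as in (2).
\end{proof}

A \emph{one-relator hierarchy} in the sense of \cite{Lin25a} is a certain kind of sequence of immersions of one-relator complexes $X_n\immerses\ldots\immerses X_0 = X$. All we need to know is that $\pi_1(X_i)$ is an HNN-extension of $\pi_1(X_{i+1})$, with associated subgroups the fundamental groups of two subgraphs of $X_{i+1}$. The hierarchy is \emph{quasi-convex} if, for every $i$, these two subgroups are quasi-isometrically embedded in $\pi_1(X_i)$.

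\begin{theorem}
\label{main}
If $X$ is a finite one-relator complex with negative immersions, then $\pi_1(X)$ is hyperbolic and virtually special, and every one-relator hierarchy of $X$ is quasi-convex.
\end{theorem}

\begin{proof}
By Theorem \ref{lqc}, the group $\pi_1(X)$ is hyperbolic and each of its finitely generated subgroups is quasi-isometrically embedded. Such a subgroup is then also quasi-isometrically embedded in every finitely generated subgroup of $\pi_1(X)$ that contains it. So all one-relator hierarchies of $X$ are quasi-convex.

By Wise's theorem, it remains to show that $F/\normal{w}$ has a quasi-convex hierarchy whenever $w\in F$ satisfies \eqref{star}. We induct on the length of $w$ as a cyclically reduced word in a basis. If $w$ involves only one basis element, then it has length one by \eqref{star} and the group is free. Otherwise, apply Lemma \ref{splitting}. Condition \eqref{star} passes to $w'\in L$ because $L\leq F$, so $L/\normal{w'}$ has a quasi-convex hierarchy by induction. The edge group is finitely generated, and so is quasi-isometrically embedded in $F/\normal{w}$ by Theorem \ref{lqc}.
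\end{proof}

The applications in \cite[Section 7]{Lin25a} to residual finiteness, linearity and the isomorphism problem follow from Theorem \ref{main} as they do there. The hyperbolicity of all finitely generated subgroups, and with it coherence, is immediate from Theorem \ref{lqc}.

Our proof gives a hyperbolicity constant of order $\ell^3/\epsilon$. The constant $\epsilon$ from Theorem \ref{linear} can be computed by linear programming, but the number of types may grow very quickly with $\ell$.

\begin{question}
Is $1/\epsilon$ bounded above by a polynomial in $\ell$?
\end{question}

Wilton has conjectured that the conclusion of Theorem \ref{lqc} holds for all finite two-complexes with a uniform version of negative immersions; see the introduction of \cite{Lin25b}. Our argument depends on having a single relator mainly through Proposition \ref{negative}.

\begin{question}
Which finite two-complexes satisfy the analogue of Proposition \ref{negative}? Does the conclusion of Theorem \ref{filling} hold for all complexes covered by Wilton's conjecture?
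\end{question}

\begin{thebibliography}{OAI26b}

\bibitem[BF92]{BF92}
M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. \textbf{35} (1992), 85--101.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer-Verlag, Berlin, 1999.

\bibitem[Col04]{Col04}
D.~J. Collins, \emph{Intersections of Magnus subgroups of one-relator groups}, London Math. Soc. Lecture Note Ser., vol. 311, Cambridge Univ. Press, 2004, pp.~255--296.

\bibitem[Col08]{Col08}
D.~J. Collins, \emph{Intersections of conjugates of Magnus subgroups of one-relator groups}, Geom. Topol. Monogr. \textbf{14} (2008), 135--171.

\bibitem[HW19]{HW19}
M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's cut-vertex lemma}, J. Group Theory \textbf{22} (2019), 15--21.

\bibitem[Kap01]{Kap01}
I.~Kapovich, \emph{The combination theorem and quasiconvexity}, Internat. J. Algebra Comput. \textbf{11} (2001), 185--216.

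\bibitem[KK21]{KK21}
D.~Kielak and P.~Kropholler, \emph{Isoperimetric inequalities for Poincar\'e duality groups}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2008.07812.

\bibitem[KM26a]{KM26a}
O.~Kharlampovich and A.~Miasnikov, \emph{Relative hyperbolicity of one-relator groups and their Baumslag--Solitar subgroups}, 2026, arXiv:2612.24512.

\bibitem[KM26b]{KM26b}
O.~Kharlampovich and A.~Miasnikov, \emph{CSA one-relator groups and toral relative hyperbolicity}, 2026, arXiv:2612.22503.

\bibitem[Lin25a]{Lin25a}
M.~Linton, \emph{One-relator hierarchies}, Duke Math. J. \textbf{174} (2025); arXiv:2202.11324.

\bibitem[Lin25b]{Lin25b}
M.~Linton, \emph{The geometry of subgroups of mapping tori of free groups}, 2025, arXiv:2510.03145.

\bibitem[LS01]{LS01}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Classics in Mathematics, Springer-Verlag, Berlin, 2001.

\bibitem[LW17]{LW17}
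L.~Louder and H.~Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017), 604--612.

\bibitem[LW22]{LW22}
L.~Louder and H.~Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. \textbf{171} (2022), 547--594.

\bibitem[LW24]{LW24}
L.~Louder and H.~Wilton, \emph{Uniform negative immersions and the coherence of one-relator groups}, Invent. Math. \textbf{236} (2024), 673--712.

\bibitem[Mag30]{Mag30}
W.~Magnus, \emph{\"Uber diskontinuierliche Gruppen mit einer definierenden Relation. (Der Freiheitssatz)}, J. Reine Angew. Math. \textbf{163} (1930), 141--165.

\bibitem[Mas06]{Mas06}
J.~D. Masters, \emph{Heegaard splittings and 1-relator groups}, unpublished, 2006.

\bibitem[Mol67]{Mol67}
D.~I. Moldavanskii, \emph{Certain subgroups of groups with one defining relation}, Sibirsk. Mat. \v{Z}. \textbf{8} (1967), 1370--1384.

\bibitem[OAI26a]{OAI26a}
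OpenAI, \emph{Baumslag--Solitar-free one-relator groups are hyperbolic}, preprint, 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Virtual compact specialness of hyperbolic one-relator groups}, preprint, 2026, github.com/openai/math.

\bibitem[Sho26]{Sho26}
Y.~Shomroni, \emph{Probabilistic Hanna Neumann conjectures}, with an appendix joint with N.~Ta Shma, 2026, arXiv:2601.00053.

\bibitem[Sta83]{Sta83}
J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[TS26]{TS26}
N.~Ta Shma, \emph{Cycle counting and character expectations using alternating structures}, 2026, arXiv:2608.27593.

\bibitem[Whi36]{Whi36}
J.~H.~C. Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. (2) \textbf{41} (1936), 48--56.

\bibitem[Wis04]{Wis04}
D.~T. Wise, \emph{Sectional curvature, compact cores, and local quasiconvexity}, Geom. Funct. Anal. \textbf{14} (2004), 433--468.

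\bibitem[Wis21]{Wis21}
D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies, vol. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
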